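\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathbf n}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jl}{\langle\lambda\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Lipschitz stability for the prescribed mean curvature]{Lipschitz Stability in the Inverse Problem for the Prescribed Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inverse source problem for the equation
\[
\nabla\cdot\left[\frac{\nabla u}{(1+|\nabla u|^2)^{1/2}}\right]=H(x)
\]
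is Lipschitz stable in every dimension $n\ge2$. On compact sets of smooth sources, the Dirichlet-to-Neumann map controls $H$ in the Sobolev norm of order $-m$ for every $m>n/2$, and this range is optimal. One of the two sources compared is assumed to be simple: hypersurfaces of mean curvature $H$ sweep out the domain in all directions. This holds, for instance, if $H$ is small in $C^1$. The sources need not be close, analytic, or equal at the boundary. Even H\"older stability fails if the boundary values are kept bounded, and it fails for some sources that are not simple.

The proof uses large boundary values, for which the graphs of the solutions approach vertical cylinders. Their energies give a generalized Radon transform of the source, and their linearizations give boundary spectral data on the cross sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary and outer unit normal $\nu$. The graph of $u$ has mean curvature $H$ when
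\begin{equation}\label{PMC}
\M u:=\nabla\cdot F(\nabla u)=H(x),\qquad F(p)=\frac{p}{(1+|p|^2)^{1/2}}.
\end{equation}
A source $H\in C^\infty(\oO)$ is \emph{admissible} if for every $f\in C^\infty(\p\Om)$ there is a solution $u_f\in C^\infty(\oO)$ with boundary value $f$. The solution is unique, and it depends smoothly on $f$ and $H$ by the implicit function theorem. By \cite[Theorem 16.10]{GT}, $H$ is admissible if
\begin{equation}\label{adm}
\norm{H}_{L^n(\Om)}<n|B_1|^{1/n}\quad\text{and}\quad |H|\le\kappa_{\p\Om}\ \text{ on }\p\Om,
\end{equation}
where $B_1$ is the unit ball and $\kappa_{\p\Om}$ is the sum of the principal curvatures. We write the \emph{Dirichlet-to-Neumann map} (DN map) as a flux,
\[
\Lambda_Hf=F(\nabla u_f)\cdot\nu|_{\p\Om}.
\]
For given $f$ this is a strictly increasing, $1$-Lipschitz function of $\p_\nu u_f$. Upper bounds in terms of the flux therefore also hold in terms of the normal derivative.

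Liimatainen and Nurminen \cite{LN} proved that for $n=2$ the DN map near one boundary value determines $H$, given its Taylor series at the boundary. We address the next question.
\begin{center}
\textbf{Inverse problem:} Does the DN map determine $H$ stably, in every dimension?
\end{center}
For $0<T\le\infty$, the error in the measurements of amplitude at most $T$ is
\[
\delta_T(H,\tilde H)=\sup_{\norm f_{L^\infty}\le T}\norm{\Lambda_Hf-\Lambda_{\tilde H}f}_{L^1(\p\Om)}.
\]
We denote by $\norm h_{-m}$ the $W^{-m,2}(\R^n)$ norm of the extension of $h$ by zero.

A \emph{sweepout} for $H$ is a smooth embedding $X\colon S\times I\to\R^n$ with the following properties. Here $S$ is a compact connected $(n-1)$-manifold with nonempty boundary and $I$ is a compact interval. The image of $X$ contains $\oO$ in its interior, and the function $\rho$ defined by $\rho(X(y,s))=s$ satisfies
\begin{equation}\label{sweep}
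\nabla\cdot\frac{\nabla\rho}{|\nabla\rho|}=H\quad\text{in }\Om.
\end{equation}
Thus the \emph{leaves} $\{\rho=s\}$ have mean curvature $H$ in $\Om$. We call $H$ \emph{simple} if for all $x\in\oO$ and $\xi\in\R^n\setminus0$ there is a sweepout with $\nabla\rho(x)$ parallel to $\xi$. Simplicity is an open condition, and it holds whenever $\norm H_{C^1}$ is below a constant depending only on $\Om$ (Proposition \ref{examples}).

\begin{thm}\label{main}
Let $n\ge2$ and $m>n/2$. Let $\mathcal K$ and $\tilde{\mathcal K}$ be compact subsets of $C^\infty(\oO)$ consisting of admissible sources, and assume that the sources in $\mathcal K$ are simple. Then there is $C>0$ such that
\begin{equation}\label{main_est}
\norm{H-\tilde H}_{-m}\le C\big(\delta_T(H,\tilde H)+T^{-1}\big)
\end{equation}
for all $H\in\mathcal K$, $\tilde H\in\tilde{\mathcal K}$ and $0<T\le\infty$. Moreover,
\begin{equation}\label{two_sided}
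C^{-1}\norm{H-\tilde H}_{-m}\le\delta_\infty(H,\tilde H)\le\norm{H-\tilde H}_{L^1(\Om)}.
\end{equation}
\end{thm}

The Sobolev spaces of $\Om$ of real order form an interpolation scale. Hence for each $k$ and $0<\theta<1$ there is $k'$ with
\begin{equation}\label{interp}
\norm h_{C^k(\oO)}\le C\norm h_{-m}^\theta\norm h_{C^{k'}(\oO)}^{1-\theta},
\end{equation}
and the theorem gives H\"older stability in every $C^k$ norm with every exponent below one. If $\kappa_{\p\Om}>0$, it applies to all pairs of sources in a fixed $C^1$ ball around zero, under arbitrary bounds on the higher derivatives.

The range $m>n/2$ is optimal. The upper bound in \eqref{two_sided} holds for all admissible sources, and $L^1$ does not embed in $W^{-m,2}$ for $m\le n/2$. So for such $m$ the lower bound fails along small compactly supported perturbations of any $H$ satisfying \eqref{adm}.

Large boundary values and a geometric hypothesis are also both needed. We say that \emph{H\"older stability fails at $H$ for the amplitude $T$} if there are admissible $H_j^+\ne H_j^-$, converging to $H$ in $C^\infty(\oO)$, such that
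\[
\delta_T(H_j^+,H_j^-)=o\big(\norm{H_j^+-H_j^-}_{-m}^k\big)\quad\text{for all }k,m>0.
\]

\begin{thm}\label{sharp}
Assume that $\kappa_{\p\Om}\ge0$.
\begin{enumerate}
\item[(a)] At every $H$ satisfying \eqref{adm}, H\"older stability fails for every $T<\infty$.
\item[(b)] There is $H\in C_c^\infty(\Om)$ satisfying \eqref{adm} at which it fails for $T=\infty$.
\item[(c)] Let $n\le6$ and let $H$ satisfy \eqref{adm}. Suppose that for some $m,C>0$ we have $\norm h_{-m}\le C\delta_\infty(H,H+h)$ for all $h\in C^\infty_c(\Om)$ in a $C^\infty(\oO)$ neighborhood of zero. Then for all $x\in\Om$ and $\xi\ne0$ there is a stable, properly embedded hypersurface in $\Om$ with mean curvature $H$ which passes through $x$ and is normal to $\xi$ there.
\end{enumerate}
\end{thm}

Here stable means that the Jacobi operator is nonnegative. Simplicity asks in addition that the hypersurface in (c) be a leaf of a sweepout. We do not close this gap. The constant in \eqref{main_est} comes from a compactness argument and is not explicit.

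\subsection{Motivation}
For a linear equation the DN map does not determine the source, so any recovery of $H$ is a nonlinear effect. One would like to know how strong this effect is. Uniqueness proofs by linearization pass through the Calder\'on problem, whose stability is only logarithmic \cite{Man}. Theorem \ref{sharp}(a) shows that no other treatment of bounded data can give a H\"older estimate. By Theorem \ref{main}, the full DN map behaves like tomographic data, and amplitudes of size $\delta^{-1}$ suffice at noise level $\delta$.

The reason is that the flux $F$ saturates. Along steep solutions, \eqref{PMC} degenerates to \eqref{sweep}, which carries singularities along hypersurfaces. In the plane the leaves are trajectories of a charge in the magnetic field $H$, and our terminology follows that of simple magnetic systems \cite{DPSU}.

\subsection{Earlier works}
The closest work is \cite{LN}. It uses less data than we do and has no simplicity assumption, so its theorem is not contained in ours. Uniqueness in other nonlinear inverse source problems is studied in \cite{LL,LJ,LLW,Lin1}. To our knowledge, no stability estimate was known for the source in \eqref{PMC}, in any dimension. Uniqueness in the smooth anisotropic Calder\'on problem for $n\ge3$ was recently announced in \cite{OAI}. We do not use that result.

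C\^arstea and Ghosh \cite{CG} used large boundary values to prove uniqueness for the Monge--Amp\`ere source. See \cite{UZ} for rough sources and \cite{Lin2,Lin3} for other equations. In \cite{CG,UZ} the limit is the Euclidean X-ray transform. For \eqref{PMC} the limiting hypersurfaces depend on the unknown source, so the limit problem is still nonlinear.

Inverse problems for minimal surfaces are treated in \cite{ABN,CLLO,CLT,BLST}. Recovering Jacobi operators and propagating along a foliation is the strategy of Alexakis, Balehowsky and Nachman \cite{ABN}. Busch, Liimatainen, Salo and Tzou \cite{BLST} proved H\"older stability for small conformal perturbations of an analytic metric from areas of minimal hypersurfaces. From them we take the use of Runge approximation to verify the Bolker condition of \cite{Gu}. Their injectivity proof needs analyticity, and ours is different. Passing from linear to nonlinear stability by interpolation follows \cite{SU}.

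That steep graphs approach vertical cylinders is classical \cite{JS}. The link between elliptic measurements on an infinite cylinder and the boundary control method appears in \cite{DKLS}. The gradient bound behind Theorem \ref{sharp}(b) is of the type found by Finn and Giusti \cite{FG}.

\subsection{Method of proof}
Write $h=\tilde H-H$. The energies of solutions with large boundary values determine
\begin{equation}\label{transform}
\int_\Om he^{i\lambda\rho}\,dx,\qquad\lambda\in\R,
\end{equation}
for every sweepout of $H$, up to an error quadratic in $h$. The normal operator of this transform is elliptic when $H$ is simple. A compactness argument then reduces Theorem \ref{main} to two qualitative statements: uniqueness for the nonlinear problem, and uniqueness for its linearization in $H$. This reduction is carried out in Section \ref{sec_stab}.

Both statements come from the invariance of \eqref{PMC} under vertical translations. In Section \ref{sec_steep} we construct solutions whose graphs are close to the cylinders over the leaves. On such a cylinder the linearized operator is $J-\p_z^2$, where $J$ is the Jacobi operator of the leaf. Separating the vertical variable $z$ gives the DN map of $J+k^2$ for all $k$, although the original problem has no frequency. These data determine the potential of $J$ up to an isometry, and the potential contains the normal derivative of the source. We obtain
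\[
\norm{\p_\n h}\le C\norm h
\]
on the leaves that first meet $\supp h$, and Gronwall's inequality gives $h=0$. Section \ref{sec_unique} does this for the nonlinear problem and Section \ref{sec_second} for the linearized one. Theorem \ref{sharp} is proved in Section \ref{sec_sharp}.

\section{First linearization}\label{sec_first}

Fix $0<\alpha<1$. The linearization of $\M$ at $u$ is $L_uv=\nabla\cdot(DF(\nabla u)\nabla v)$. The matrix $DF$ is symmetric and positive definite.

\begin{lem}\label{L1}
Let $u,\tilde u\in C^\infty(\oO)$ agree on $\p\Om$ and put $\bar A=\int_0^1DF(\nabla u+t\nabla(\tilde u-u))\,dt$. If $v\in C^\infty(\oO)$ and $\nabla\cdot(\bar A\nabla v)=0$, then
\begin{equation}\label{green}
\int_\Om(\M\tilde u-\M u)v\,dx=\int_{\p\Om}v\,(F(\nabla\tilde u)-F(\nabla u))\cdot\nu\,dS.
\end{equation}
Consequently $\norm{(F(\nabla\tilde u)-F(\nabla u))\cdot\nu}_{L^1(\p\Om)}\le\norm{\M\tilde u-\M u}_{L^1(\Om)}$.
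\end{lem}

\begin{proof}
Since $F(\nabla\tilde u)-F(\nabla u)=\bar A\nabla(\tilde u-u)$, the identity is Green's formula. The boundary value of $v$ is arbitrary, and $|v|\le\max_{\p\Om}|v|$.
\end{proof}

This proves the upper bound in \eqref{two_sided}.

We will use the Runge approximation theorem \cite{Lax,Mal} in the following form. Consider a second order elliptic equation with smooth real coefficients on a connected noncompact manifold. If the complement of a compact set $K$ has no relatively compact component, then every solution near $K$ is a limit on $K$, with all derivatives, of global solutions. On a manifold with boundary we apply this in a slightly larger open manifold.

\subsection{Vertical cylinders}
Let $X$ be a sweepout for $H$. After a change of parameter, $I=[-4,4]$ and $|\rho|<1$ on $\oO$. We extend $H$ to the image of $X$ by \eqref{sweep}. We also fix a collar $S_1$ of $\p S$ such that $X(\overline{S_1}\times I)$ does not meet $\oO$. For a function $h$ we write $h_s=h(X(\cdot,s))$.

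For $\sigma\colon S\times\R\to(-4,4)$, let
\[
M_\sigma=\{(X(y,\sigma(y,z)),z):y\in S,\ z\in\R\}\subset\R^{n+1},
\]
oriented towards increasing $\rho$. Let $Q(\sigma)$ be the mean curvature of $M_\sigma$ (the divergence of its unit normal) minus $H$. The operator $Q$ is quasilinear and elliptic, commutes with translations and reflections in $z$, and vanishes on constants.

Suppose that $\sigma=\sigma(y)$ and $Q(\sigma)=0$. Denote by $g$, $\n$ and $\mathrm{II}$ the metric, unit normal and second fundamental form of $\{X(y,\sigma(y))\}\subset\R^n$, and let $N=\n\cdot\p_sX$. The variation formula for the mean curvature gives
\begin{equation}\label{jacobi}
Q'(\sigma)v=(J-\p_z^2)(Nv),\qquad J=-\Delta_g+q,\qquad q=-|\mathrm{II}|^2-\p_\n H.
\end{equation}
For the constant $\sigma=s$ we write $J_s,g_s,q_s$. In this case $\n=\nabla\rho/|\nabla\rho|$ and $N=|\nabla\rho|^{-1}$. Differentiating $Q(s)=0$ gives $J_sN=0$, so
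\[
Q'(s)=-N(P_s+\p_z^2),\qquad P_sv=N^{-2}\operatorname{div}_{g_s}(N^2\nabla_{g_s}v).
\]
The operator $P_s$ has no zeroth order term, so its Dirichlet problem on $S$ is uniquely solvable. On $S\times\R$ we use H\"older spaces with globally finite norms.

\begin{lem}\label{iso}
If $\beta\colon\R\to I$ is Lipschitz, the Dirichlet problem for $P_{\beta(z)}+\p_z^2$ is uniquely solvable in $C^{2,\alpha}(S\times\R)$ for right hand sides in $C^\alpha$ and boundary values in $C^{2,\alpha}$. The bound for the inverse depends only on $X$ and the Lipschitz constant of $\beta$.
\end{lem}

\begin{proof}
Choose a function $\phi\ge0$ on $S$ without critical points. For suitable constants, $b=C_1-e^{C_2\phi}$ satisfies $b\ge1$ and $P_sb\le-1$ for all $s\in I$. This barrier bounds the solutions on finite cylinders uniformly, and Schauder estimates give existence. Comparison with small multiples of $b+\frac12(1+z^2)^{1/2}$ gives uniqueness among bounded solutions.
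\end{proof}

Both uniqueness proofs end with the next observation.

\begin{lem}\label{gronwall}
Let $0\ne h\in C^\infty(\R^n)$ be supported in $\oO$ and let $s_0=\min_{\supp h}\rho$. Let $\norm\cdot$ be the norm of $C^\alpha(S)$ or $L^p(S)$. Then an estimate $\norm{(\p_\n h)_s}\le C\norm{h_s}$ cannot hold for all $s$ in an interval $(s_0,s_0+\eta)$.
\end{lem}

\begin{proof}
Write $\p_sX=N\n+dX(V_s)$. Reparametrize the leaves by the flow of $-\chi V_s$, where $\chi$ vanishes near $\p S$ and equals one off $S_1$. This changes the norms by bounded factors and makes $\p_sh_s=N(\p_\n h)_s$. Since $h_{s_0}=0$, the estimate and Gronwall's inequality would give $h=0$ on $\{\rho<s_0+\eta\}$.
\end{proof}

\subsection{Families of sweepouts}

\begin{lem}\label{family}
Let $\Om_1$ be a small neighborhood of $\oO$. There is a smooth family of sweepouts $X_\tau$ for $H$, with $\tau$ near $0$ in some $\R^\ell$ and $\rho_0=\rho$, such that
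\[
x\mapsto(\rho_\tau(x),\p_\tau\rho_\tau(x))\in\R^{1+\ell}
\]
is an embedding of $\overline{\Om_1}$ for each $\tau$. If $H_j\to H$ in $C^\infty(\oO)$, then for large $j$ the sources $H_j$ have such families, and these converge smoothly to $X_\tau$.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_\ell\in C^\infty(\p S)$. For $|s|\le3$ and small $\tau$, the implicit function theorem gives solutions $\sigma_{s,\tau}(y)$ of $Q(\sigma)=0$ with boundary values $s+\sum\tau_ib_i$. They are smooth in all variables and $\sigma_{s,0}=s$. Hence $X_\tau(y,s)=X(y,\sigma_{s,\tau}(y))$ is a sweepout. At $\tau=0$, the restriction of $-\p_{\tau_i}\rho_\tau$ to a leaf is the solution of $P_sv=0$ with boundary value $b_i$.

Solutions of $P_sv=0$ separate interior points of $S$, and their differentials span each interior cotangent space. For $\dim S\ge2$ this follows from Runge approximation, with $K$ consisting of two points. For $\dim S=1$, a nonconstant solution has no critical points. By compactness, finitely many $b_i$ make the map an immersion of $\overline{\Om_1}$ at $\tau=0$, and so it separates nearby points. Finitely many more separate the remaining pairs. The embedding property persists for small $\tau$.

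For the last claim, extend $H_j$ as $H+\mathcal E(H_j-H)$, with a continuous extension operator $\mathcal E\colon C^\infty(\oO)\to C^\infty(\R^n)$. Then include the source as a parameter in the implicit function theorem.
\end{proof}

In particular,
\begin{equation}\label{submersion}
(\lambda,\tau)\mapsto\lambda\nabla\rho_\tau(x)\in\R^n\quad\text{is a submersion for }\lambda\ne0.
\end{equation}

\begin{prop}\label{examples}
The simple sources form an open subset of $C^\infty(\oO)$. There is $c=c(\Om)>0$ such that $H$ is simple if $\norm H_{C^1(\oO)}\le c$. A constant $H\neq 0$ is simple if $\oO$ lies in an open ball of radius $(n-1)/|H|$.
\end{prop}

\begin{proof}
Openness follows from Lemma \ref{family}, \eqref{submersion} and the compactness of $\oO\times\mathbb S^{n-1}$.

Suppose that $\oO\subset\{|x|<R\}$, and extend $H$ smoothly to $\R^n$ with $C^1$ norm $O(c)$. For $\omega\in\mathbb S^{n-1}$, let $S$ be the closed ball of radius $R$ in $\omega^\perp$ and solve
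\[
-\nabla\cdot F(\nabla\varphi_s)=H(y+(s+\varphi_s)\omega)\ \text{ in }S,\qquad\varphi_s|_{\p S}=0.
\]
For small $c$, a contraction argument in $W^{2,p}(S)$, $p>n$, gives a solution of norm $O(c)$. It is smooth in $(y,s,\omega)$, and differentiating the equation gives $\p_s\varphi_s=O(c)$. Thus $X(y,s)=y+(s+\varphi_s(y))\omega$, $|s|\le R+1$, is a sweepout. Its normal $\n_\omega(x)$ is continuous in $\omega$ and satisfies $\n_\omega(x)\cdot\omega>0$. So $\omega\mapsto\n_\omega(x)$ has degree one and is onto.

For constant $H$, use the same argument with the translates of a spherical cap in the direction $\omega$.
\end{proof}

\section{Boundary information}

The next proof combines monotonicity with localized solutions, as in \cite{KV,Ge}.

\begin{lem}\label{boundary}
If $H,\tilde H$ are admissible and $\Lambda_H=\Lambda_{\tilde H}$, then $h=\tilde H-H$ vanishes to infinite order on $\p\Om$.
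\end{lem}

\begin{proof}
Otherwise, let $k$ be the least integer with $\p_\nu^kh\not\equiv0$ on $\p\Om$. Near some $x_0\in\p\Om$ we have $h=d^kc_1$, where $d$ is the distance to $\p\Om$ and $c_1$ is smooth with $c_1(x_0)\ne0$. Consider two different ordered boundary values that vanish near $x_0$. By Hopf's lemma, one of the corresponding solutions $u$ has $\nabla u(x_0)=t_0\nu$ with $t_0\ne0$.

Let $\tilde u$ be the solution for $\tilde H$ with the same boundary value. Then $w=\tilde u-u$ has zero Cauchy data and $\nabla\cdot(\bar A\nabla w)=h$. Thus $w=d^{k+2}c_2$ with $c_2(x_0)\ne0$. For $A=DF(\nabla u)$ and $\tilde A=DF(\nabla\tilde u)$ it follows that $\tilde A-A=d^{k+1}E$, where $E(x_0)$ is a nonzero multiple of $\p_tDF(t\nu)|_{t=t_0}$. The matrix $DF(t\nu)$ has fixed eigenspaces and eigenvalues $(1+t^2)^{-1/2}$ and $(1+t^2)^{-3/2}$. Hence $E(x_0)$ is definite. Exchanging the two sources if necessary, we have $A>\tilde A$ in $\Om\cap B$ for a small ball $B$ around $x_0$.

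The DN maps of $L_u$ and $L_{\tilde u}$ agree, being derivatives of $\Lambda_H=\Lambda_{\tilde H}$. By Dirichlet's principle,
\[
\int_\Om(A-\tilde A)\nabla v\cdot\nabla v\,dx\le0\quad\text{whenever }L_uv=0.
\]
Apply Runge approximation in a collar extension of $\Om$. It gives solutions that tend to zero in $C^1(\oO\setminus B)$ and to a nonconstant solution on a small closed ball in $\Om\cap B$. These violate the inequality.
\end{proof}

\section{Steep solutions}\label{sec_steep}

Fix a sweepout and put $U=\{|\rho|\le1\}$. Choose a smooth nondecreasing $\beta\colon\R\to[-3,3]$ which is constant near $\pm\infty$ and satisfies $\beta(s)=s$ for $|s|\le2$.

\begin{lem}\label{steep}
For small $\e>0$ there is a solution of $Q(\sigma_\e)=0$ with
\[
\sigma_\e(y,z)=\beta(\e z)+O(\e^2)\quad\text{in every }C^k(S\times\R).
\]
The Dirichlet problem for $Q'(\sigma_\e)$ is invertible in $C^{2,\alpha}(S\times\R)$, uniformly in $\e$. Over $U$, the hypersurface $M_{\sigma_\e}$ is the graph of a smooth solution $u_\e$ of \eqref{PMC}, and $\e u_\e=\rho+O(\e^2)$.
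\end{lem}

\begin{proof}
Let $\sigma^0=\beta(\e z)$. Since $Q$ vanishes on constants and commutes with $z\mapsto-z$, the expression $Q(\sigma^0)$ has no term linear in $\p_z\sigma^0$. Hence $Q(\sigma^0)=O(\e^2)$ in every $C^k$. Also
\[
Q'(\sigma^0)=-N(P_{\beta(\e z)}+\p_z^2)+O(\e).
\]
Lemma \ref{iso} and a contraction argument give $\sigma_\e$ with boundary value $\sigma^0$. Schauder estimates give the higher order bounds. Where $|\sigma_\e|\le1$ we have $|\e z|<2$ and $\p_z\sigma_\e=\e+O(\e^2)>0$, which proves the last statement.
\end{proof}

Suppose that $Q(\sigma)=0$, $\p_z\sigma>0$ and $M_\sigma$ is the graph of $u$. Varying the relation $\sigma(y,u(X(y,s)))=s$ shows that a variation $w$ of $u$ corresponds to the variation $-w\,\p_z\sigma$ of $\sigma$. Thus, at corresponding points,
\begin{equation}\label{dictionary}
Q'(\sigma)(w\,\p_z\sigma)=-L_uw.
\end{equation}

Fix $|s|<1$. The \emph{limit at level $s$} of a family of functions means its limit, locally in $C^2$ and along a sequence $\e\to0$, after the substitution $z\mapsto z+s/\e$. The limit of $\sigma_\e$ is the constant $s$.

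Let $k\in\R$ and let $\psi\in C^\infty(S)$ solve $(J_s+k^2)\psi=0$. Let $\dot\sigma_\e$ be the bounded solution of
\begin{equation}\label{dotsigma}
Q'(\sigma_\e)\dot\sigma_\e=0,\qquad\dot\sigma_\e=e^{ik(z-s/\e)}\psi/N\ \text{ on }\p S\times\R,
\end{equation}
where $N$ is evaluated on the leaf $\{\rho=s\}$. These functions are uniformly bounded in $C^{2,\alpha}$. By \eqref{jacobi} and Lemma \ref{iso}, their limit at level $s$ is $e^{ikz}\psi/N$.

To control solutions for a second source we need the regularity theory for perimeters. If $\M u=H$, the field $(\nabla u,-1)/(1+|\nabla u|^2)^{1/2}$ has divergence $H$ and unit length, and it is the outer normal of the epigraph $G$ of $u$. By the divergence theorem,
\[
\operatorname{Per}(G;O)\le\operatorname{Per}(G';O)+\norm H_{L^\infty}|G\triangle G'|\quad\text{when }G\triangle G'\Subset O.
\]
Sets with this property, with a common constant, obey the following facts \cite[Part III]{Mag}, \cite[Chapter 15]{Gi}.
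\begin{enumerate}
\item[(R1)] Every sequence has a subsequence converging in $L^1_{\rm loc}$ to a set of the same kind, and the boundaries converge locally in Hausdorff distance.
\item[(R2)] Near a boundary point where the limit has a half-space as a tangent cone, the boundaries converge as single graphs in $C^{1,\gamma}$ for some $\gamma>0$.
\item[(R3)] This is the case at every boundary point where a tangent cone contains a half-space. If $n+1\le7$, it is the case at all boundary points.
\end{enumerate}
For epigraphs of solutions whose sources converge smoothly, Schauder estimates make the convergence in (R2) smooth.

\section{Proving that the DN map determines $H$}\label{sec_unique}

\begin{prop}\label{unique}
Let $H,\tilde H$ be admissible and $\Lambda_H=\Lambda_{\tilde H}$. If $H$ has a sweepout, then $H=\tilde H$.
\end{prop}

Suppose that $h=\tilde H-H\ne0$. By Lemma \ref{boundary}, its extension by zero is smooth. Extend $\tilde H$ as $H+h$, let $\tilde Q$ be the corresponding operator in the coordinates $X$, and put $s_0=\min_{\supp h}\rho$.

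Let $\tilde u_\e$ be the solution for $\tilde H$ in $\Om$ with boundary value $u_\e$, extended by $u_\e$ to $U$. The Cauchy data match, so $\tilde u_\e$ is a smooth solution in $U$. By unique continuation, $\tilde u_\e=u_\e$ in $U\cap\{\rho<s_0\}$. We show that its graph remains close to a cylinder for some distance beyond the level $s_0$.

\begin{lem}\label{follow}
For every $\eta>0$ there is $\eta'\in(0,\eta)$ with the following property. For $\e<\eta'$, the graph of $\tilde u_\e$ contains $M_{\tilde\sigma_\e}$ for a function $\tilde\sigma_\e$ on $S\times\{z:|\e z-s_0|<\eta'\}$, which equals $\sigma_\e$ for $y\in S_1$ and satisfies $\norm{\tilde\sigma_\e-s_0}_{C^4}\le\eta$.
\end{lem}

\begin{proof}
Let $\e_j\to0$ and $\e_jz_j\to s_0$, and let $G_j$ be the epigraph of $\tilde u_{\e_j}-z_j$ over the interior of $U$. By (R1) a subsequence converges to a set $G$. Put $G_0=\{\rho<s_0\}\times\R$. Since $\e u_\e=\rho+O(\e^2)$, we have $G\supset G_0$, with equality outside $\oO\times\R$.

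At a point of $\p G\cap\p G_0$ the tangent cones of $G$ contain a half-space. By (R2) and (R3), $\p G$ is smooth near this point and has mean curvature $\tilde H$. So does $\p G_0$, because $h$ vanishes there. By the strong maximum principle the two hypersurfaces coincide near the point. Thus $\p G\cap\p G_0$ is nonempty, open and closed in the connected hypersurface $\p G_0$. It follows that $G=G_0$ near $\p G_0$, and by (R2) one sheet of $\p G_j$ converges smoothly to $\p G_0$. Over the collar this sheet is the translate of $M_{\sigma_{\e_j}}$.

The sequences were arbitrary. Hence for $\e$ and $|\e z_*-s_0|$ small, a function with the required properties exists on $S\times[z_*-1,z_*+1]$. Two such functions agree on the overlap of their domains. Indeed, they describe pieces of one embedded hypersurface, so their coincidence set is open and closed, and it contains the collar.
\end{proof}

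\begin{proof}[Proof of Proposition \ref{unique}]
Since $h$ vanishes to infinite order on the leaf $\{\rho=s_0\}$, we have $\tilde Q'(s_0)=Q'(s_0)$. By Lemma \ref{iso} we can fix $\eta$ so small that the following holds for functions on $S\times\R$ within $\eta$ of $s_0$ in $C^3$. The Dirichlet problem for $\tilde Q'(\sigma)$ is invertible, and
\begin{equation}\label{local_inverse}
\norm{\sigma_1-\sigma_2}_{C^{2,\alpha}}\le C\norm{\tilde Q(\sigma_1)-\tilde Q(\sigma_2)}_{C^\alpha}
\end{equation}
if $\sigma_1$ and $\sigma_2$ have the same boundary values.

Let $|s-s_0|<\eta'$, with $\eta'$ so small that $|s|<1$. The limit $\tilde\sigma_s$ of $\tilde\sigma_\e$ at level $s$ solves $\tilde Q(\tilde\sigma_s)=0$ and equals $s$ on the collar. Applying \eqref{local_inverse} to its translates shows that it is independent of $z$. Since $\tilde Q(s)=-h_s$, we also get
\begin{equation}\label{leaf_close}
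\norm{\tilde\sigma_s-s}_{C^{2,\alpha}(S)}\le C\norm{h_s}_{C^\alpha(S)}.
\end{equation}
Let $\tilde J_s,\tilde g_s,\tilde q_s,\tilde N$ be the objects in \eqref{jacobi} for $\tilde\sigma_s$ and $\tilde H$. On $S_1$ they agree with $J_s,g_s,q_s,N$.

\emph{The DN maps of the leaves agree.} Take $\psi$ and $\dot\sigma_\e$ as in \eqref{dotsigma}. By \eqref{dictionary}, $v_\e=\e\dot\sigma_\e/\p_z\sigma_\e$ defines a uniformly bounded solution of $L_{u_\e}v_\e=0$ in $U$. The linearized DN maps agree, so there is a solution of $L_{\tilde u_\e}\tilde v_\e=0$ in $U$ which equals $v_\e$ outside $\Om$. It is uniformly bounded by the maximum principle.

The function $\omega_\e=\e^{-1}\p_z\tilde\sigma_\e$ solves $\tilde Q'(\tilde\sigma_\e)\omega_\e=0$. It does not vanish, since the graph of $\tilde u_\e$ has no vertical tangent plane, and it equals $1+O(\e)$ on the collar. It is therefore positive, and Harnack's inequality bounds it uniformly away from the ends of its $z$-interval.

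By \eqref{dictionary}, $\omega_\e\tilde v_\e$ solves the same equation as $\omega_\e$, and it equals $\dot\sigma_\e$ on the collar. Its limit at level $s$ is a bounded solution of $\tilde Q'(\tilde\sigma_s)w=0$ which equals $e^{ikz}\psi/N$ on the collar. Uniqueness and translation invariance give $w=e^{ikz}\tilde\psi(y)/\tilde N$, where
\[
(\tilde J_s+k^2)\tilde\psi=0,\qquad\tilde\psi=\psi\ \text{ on }S_1.
\]
Thus $J_s-\mu$ and $\tilde J_s-\mu$ have the same DN map for $\mu\le0$.

\emph{Comparison of the potentials.} These DN maps are meromorphic in $\mu$. Their poles and residues give the Dirichlet eigenvalues and the normal derivatives of an orthonormal basis of eigenfunctions. By the solution of Gel'fand's problem, such data determine a smooth metric and a smooth real potential on a compact connected manifold, up to a diffeomorphism fixing the boundary. See \cite{BK} and \cite[Chapter 3]{KKL}, and \cite[Chapter 1]{KKL} for $\dim S=1$. Hence there is $\Phi\colon S\to S$ with
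\[
\Phi|_{\p S}=\mathrm{Id},\qquad\tilde g_s=\Phi^*g_s,\qquad\tilde q_s=q_s\circ\Phi.
\]
The metrics agree near $\p S$, so $d\Phi=\mathrm{Id}$ on $\p S$. Thus $\Phi$ maps a $\tilde g_s$-geodesic issuing from $\p S$, and a parallel frame along it, to the $g_s$-geodesic and frame with the same initial data. Every point lies on such a geodesic of bounded length. Comparing the two systems of ordinary differential equations gives $\norm{\Phi-\mathrm{Id}}_{C^1}\le C\norm{\tilde g_s-g_s}_{C^1}$. By \eqref{leaf_close},
\[
\norm{\tilde q_s-q_s}_{C^\alpha}\le C\norm{\tilde g_s-g_s}_{C^1}\le C\norm{h_s}_{C^\alpha}.
\]

On the other hand, $-|\mathrm{II}|^2-\p_\n\tilde H$ is a smooth function of the $2$-jet of $\sigma$. Its value at $\tilde\sigma_s$ is $\tilde q_s$, and its value at the constant $s$ is $q_s-(\p_\n h)_s$. Using \eqref{leaf_close} again,
\[
\norm{\tilde q_s-q_s+(\p_\n h)_s}_{C^\alpha}\le C\norm{h_s}_{C^\alpha}.
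\]
The constants are uniform for $|s-s_0|<\eta'$. The last two estimates contradict Lemma \ref{gronwall}.
\end{proof}

\section{Second linearization}\label{sec_second}

In this section we show that the derivative of $H\mapsto\Lambda_H$ has no smooth kernel.

\begin{prop}\label{linear}
Assume that $H$ has a sweepout. Let $h\in C^\infty(\R^n)$ be supported in $\oO$, and suppose that
\begin{equation}\label{orth}
\int_\Om hv\,dx=0\quad\text{whenever }u,v\in C^\infty(\oO),\ \M u=H,\ L_uv=0.
\end{equation}
Then $h=0$.
\end{prop}

\subsection{Integral identity}
Write $h_\sigma=h(X(y,\sigma))$, so that $Q_t(\sigma)=Q(\sigma)-th_\sigma$ is the operator for the source $H+th$. For $|s|<1$, let $\sigma_t(y)$ solve $Q_t(\sigma_t)=0$ with boundary value $s$. Its $t$-derivative $\varphi_s$ at $t=0$ satisfies
\begin{equation}\label{phi_s}
J_s(N\varphi_s)=h_s,\qquad\varphi_s|_{\p S}=0.
\end{equation}
Let $\dot J,\dot g,\dot q,\dot N$ be the $t$-derivatives at $t=0$ of the objects in \eqref{jacobi}. Then $\dot g$ and $\dot N$ are first order linear differential expressions in $\varphi_s$, and
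\begin{equation}\label{qdot}
\dot q=-(\p_\n h)_s+D_s\varphi_s
\end{equation}
for a second order differential operator $D_s$ depending smoothly on $s$.

\begin{lem}\label{identity}
If \eqref{orth} holds, then $\varphi_s=0$ on $S_1$, and
\begin{equation}\label{int_id}
\int_S(\dot J\psi_1)\psi_2\,dV_{g_s}=0\quad\text{whenever }(J_s-\mu)\psi_i=0
\end{equation}
and $\mu$ is not a Dirichlet eigenvalue of $J_s$.
\end{lem}

\begin{proof}
Fix a small $\e$. Let $\sigma$ be a smooth solution of $Q(\sigma)=0$ so close to $\sigma_\e$ in $C^{2,\alpha}$ that $M_\sigma$ is still the graph of a solution $u$ over $U$. By \eqref{orth}, the solution of $L_uw=h$ with $w|_{\p\Om}=0$ has zero Cauchy data. Its extension by zero solves the same equation in $U$. By \eqref{dictionary}, $\varphi=-w\,\p_z\sigma$ is then the unique bounded solution of
\begin{equation}\label{phi_eq}
Q'(\sigma)\varphi=h_\sigma,\qquad\varphi|_{\p S\times\R}=0.
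\end{equation}
Hence this solution vanishes on the collar for every such $\sigma$.

Differentiate \eqref{phi_eq} at $\sigma_\e$ with respect to the boundary value of $\sigma$, in the direction given by \eqref{dotsigma} with $\psi=\psi_1$. Real and imaginary parts are treated separately. With $\varphi_\e$ denoting the solution for $\sigma_\e$, we get
\[
Q'(\sigma_\e)\dot\varphi_\e+\p_t\big|_{t=0}Q_t'(\sigma_\e+t\varphi_\e)\dot\sigma_\e=0.
\]
Both $\varphi_\e$ and $\dot\varphi_\e$ vanish on the collar, and they are uniformly bounded in $C^{2,\alpha}$ by Lemma \ref{steep}. By Lemma \ref{iso} their limits at level $s$ are $\varphi_s$ and a function of the form $e^{ikz}\phi(y)$. In view of \eqref{jacobi}, the limit equation is
\[
(J_s+k^2)\big(N\phi+\dot N\psi_1/N\big)+\dot J\psi_1=0.
\]
The function in parentheses vanishes on $S_1$. Integrating against $\psi_2$ gives \eqref{int_id} for $\mu=-k^2$. Analytic continuation in $\mu$, with fixed boundary values, gives the rest.
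\end{proof}

\subsection{Showing that $h=0$}
We first analyze \eqref{int_id} for variations supported in a small ball.

\begin{lem}\label{ball}
Let $g_0$ be a metric on $S$. Let $D$ be a sufficiently small closed geodesic ball around a given interior point, and let $D'$ be the concentric ball of half the radius. Let $J=-\Delta_g+q$ with $g$ sufficiently close to $g_0$ in $C^\infty$. If $\dot g$ and $\dot q$ are smooth, supported in $D'$, and satisfy \eqref{int_id}, then there is a vector field $Y$ with
\[
\dot q=Yq,\qquad\norm Y_{L^\infty}\le C\norm{\dot g}_{L^\infty},
\]
where $C$ is independent of $g$.
\end{lem}

\begin{proof}
By Runge approximation, \eqref{int_id} holds for solutions defined only on $D$.

Suppose that $\dim S\ge2$. We use the following case of \cite[Theorem 4.3.3]{Sh}, whose curvature hypothesis holds on small balls. A smooth function on $D$ with vanishing geodesic ray transform is zero. A smooth symmetric $2$-tensor with vanishing ray transform equals $\mathcal L_Yg$ for a smooth $Y$ with $Y|_{\p D}=0$.

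Take polar normal coordinates $(r,\vartheta)$ centered just outside $D$, and any smooth function $b(\vartheta)$. Solving the transport equations gives approximate solutions of $(J-k^2)\psi=0$ of arbitrarily high order, of the form $e^{ikr}(|g|^{-1/4}b+O(k^{-1}))$. By Weyl's law there is a sequence $k\to\infty$ for which $k^2$ stays at distance at least a fixed negative power of $k$ from the Dirichlet spectra on $D$ and $S$. Along it we can correct these functions to exact solutions, with errors $O(k^{-1})$ in $W^{2,2}(D)$.

With $\psi_1=\psi$ and $\psi_2=\overline\psi$, the term of order $k^2$ in \eqref{int_id} gives
\[
\int\dot g(\p_r,\p_r)|b(\vartheta)|^2\,dr\,d\vartheta=0.
\]
Since $b$ and the center are arbitrary, the ray transform of $\dot g$ vanishes, and $\dot g=\mathcal L_Yg$. Near $\p D$ the field $Y$ is a Killing field vanishing on a hypersurface, so it is zero there. We extend it by zero. The bound for $Y$ follows by integrating $\frac d{dt}g(Y,\gamma')=\frac12\dot g(\gamma',\gamma')$ along geodesics from $\p D$.

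Pulling back $(g,q)$ by the flow of $Y$ produces the variation $[Y,J]$ of $J$. This variation satisfies \eqref{int_id}, by integration by parts. The difference $\dot J-[Y,J]$ is multiplication by $a=\dot q-Yq$, so $\int a\psi_1\psi_2\,dV_g=0$. The same solutions now show that the ray transform of $a$ vanishes. Hence $a=0$.

If $\dim S=1$, let $y$ be arclength and extend $q$ to $\R$ with compact support. The Jost solutions have the form $\psi=e^{iky}+\int_y^\infty K(y,t)e^{ikt}\,dt$. Letting $k\to\infty$ as above gives $\int\dot g(\p_y,\p_y)\,dy=0$. So again $\dot g=\mathcal L_Yg$ with $Y$ supported in $D'$ and bounded by $C\norm{\dot g}_{L^\infty}$, and $\int a\psi^2\,dy=0$ for all real $k$. We have $\psi^2=e^{2iky}+\int_y^\infty K_1(y,t)e^{2ikt}\,dt$, where $K_1$ is bounded and compactly supported for $y\in D$. Fourier inversion gives the Volterra equation $a(t)+\int_{-\infty}^tK_1(y,t)a(y)\,dy=0$, so $a=0$.
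\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Suppose that $K=\supp h$ is nonempty. We first modify the sweepout so that it meets $K$ for the first time in a small set.

Let $s_0=\min_K\rho$ and $K_0=K\cap\{\rho=s_0\}$. With the family of Lemma \ref{family}, the map $V=-\p_\tau\rho_\tau|_{\tau=0}$ is injective on $K_0$. Let $x_0=X(y_0,s_0)$ maximize $|V|$ on $K_0$, and put $e=V(x_0)$. Then $x_0$ is the only maximum point of $e\cdot V$ on $K_0$. Since
\[
\rho_{te}=\rho-t\,e\cdot V+O(t^2),
\]
the minimum points of $\rho_{te}$ on $K$ tend to $x_0$ as $t\downarrow0$.

Choose $D$ around $y_0$ as in Lemma \ref{ball}, with $g_0=g_{s_0}$. Replace $X$ by $X_{te}$ for a small $t>0$, and redefine $s_0$ accordingly. For all $s$ near $s_0$, the metric $g_s$ is now close to $g_0$ and $\supp h_s\subset D'$.

By Lemma \ref{identity}, \eqref{phi_s} and unique continuation from the collar, $\varphi_s$ is supported in $D'$. So are $\dot g$ and $\dot q$. For $p>n$, Lemma \ref{ball}, \eqref{qdot} and \eqref{phi_s} give
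\[
\norm{(\p_\n h)_s}_{L^p}\le C\norm{\dot g}_{L^\infty}+C\norm{\varphi_s}_{W^{2,p}}\le C\norm{\varphi_s}_{W^{2,p}}\le C\norm{h_s}_{L^p},
\]
uniformly for $s$ near $s_0$. This contradicts Lemma \ref{gronwall}.
\end{proof}

\section{Proving the stability estimate}\label{sec_stab}

\subsection{Integral estimate}
We now bound the integrals \eqref{transform} by the data. Write $\jl=(1+\lambda^2)^{1/2}$.

\begin{lem}\label{energy}
Let $H,\tilde H$ be admissible, $h=\tilde H-H$, and let $X$ be a sweepout for $H$. There is $C>0$ such that if $\norm h_{L^\infty}\le1/C$, then
\[
\Big|\int_\Om he^{i\lambda\rho}\,dx\Big|\le C\delta_T(H,\tilde H)+C\jl\big(T^{-2}+\norm h_{L^\infty}^2\big)
\]
for all $\lambda\in\R$ and $0<T\le\infty$. The constant is independent of $\tilde H$ and uniform under small $C^\infty$ perturbations of $H$ and $X$.
\end{lem}

\begin{proof}
We may assume that $T<\infty$. For $w\in C^\infty(\oO)$, let $E_H(w)$ be the minimum of
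\[
\int_\Om\big((1+|\nabla u|^2)^{1/2}+Hu\big)\,dx
\]
over functions with the same boundary value as $w$. By convexity it is attained at the solution of \eqref{PMC}, and its derivative with respect to the boundary value is $\Lambda_H$. Integration by parts gives
\begin{equation}\label{calibration}
E_H(w)\ge\int_{\p\Om}w\,Z\cdot\nu\,dS\quad\text{if }|Z|\le1\text{ and }\nabla\cdot Z=H.
\end{equation}

Let $t=T/4$ and $w=\Phi(\rho)$, where $\Phi'\ge1/2$ and $|w|\le4$ on $\oO$. Put
\[
A=\int_{\p\Om}w\,\n\cdot\nu\,dS=\int_\Om(|\nabla w|+Hw)\,dx.
\]
We use \eqref{calibration} with $Z=\n$, and we use $tw$ as a competitor. Since $|\nabla w|$ is bounded below,
\begin{equation}\label{upper}
A\le\frac{E_H(tw)}t\le A+Ct^{-2},\qquad\frac{E_{\tilde H}(tw)}t\le A+\int_\Om hw\,dx+Ct^{-2}.
\end{equation}

For a lower bound we construct a field with divergence $\tilde H$. Extend $h$ smoothly, at most doubling its supremum. Solve $P_s\phi_s=h_s/N$ with $\phi_s|_{\p S}=0$, and let $Y=N\nabla_{g_s}\phi_s$. This field is tangent to the leaves, so
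\[
\nabla\cdot Y=N^{-1}\operatorname{div}_{g_s}(NY)=h.
\]
By $W^{2,p}$ estimates, $\norm Y_{L^\infty}\le C\norm h_{L^\infty}$. Let $Z_*=F(\nabla u_0)$, where $u_0$ is the solution for $H$ with zero boundary value. Then $|Z_*|\le1-c$ for some $c>0$. Put
\[
Z=(1-\kappa)\n+\kappa Z_*+Y,\qquad\kappa=\norm Y_{L^\infty}^2/c\le\tfrac12.
\]
We have $\nabla\cdot Z=\tilde H$. Since $Y\perp\n$,
\[
|Z|\le(1-\kappa)+|Y|^2+\kappa(1-c)\le1.
\]
Also $Y\cdot\nabla w=0$, so $\int_{\p\Om}w\,Y\cdot\nu\,dS=\int_\Om hw\,dx$. Hence \eqref{calibration} gives
\[
\frac{E_{\tilde H}(tw)}t\ge A+\int_\Om hw\,dx-C\norm h_{L^\infty}^2.
\]
Together with \eqref{upper}, this shows that $\mathcal D(w)=(E_{\tilde H}(tw)-E_H(tw))/t$ satisfies
\[
\Big|\mathcal D(w)-\int_\Om hw\,dx\Big|\le C\big(T^{-2}+\norm h_{L^\infty}^2\big).
\]

Apply this to $w_0=\rho$ and $w_1=\rho+(2\jl)^{-1}\cos(\lambda\rho+\vartheta)$, where $\vartheta\in\R$. Integrating the DN maps along the segment from $tw_0$ to $tw_1$ gives $|\mathcal D(w_1)-\mathcal D(w_0)|\le(2\jl)^{-1}\delta_T$. Subtracting and multiplying by $2\jl$ proves the lemma.
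\end{proof}

\subsection{The normal operator}
Let $\rho_\tau$ be a family from Lemma \ref{family}. Choose $\chi\ge0$ smooth, supported near $\tau=0$, with $\chi(0)>0$. Consider the operator on $\Om_1$ with kernel
\begin{equation}\label{kernel}
\iint e^{i\lambda(\rho_\tau(x)-\rho_\tau(x'))}\chi(\tau)\jl^{n-1-2m}\,d\lambda\,d\tau.
\end{equation}
The integral converges absolutely because $m>n/2$.

\begin{lem}\label{pdo}
This is a classical pseudodifferential operator of order $-2m$. Its principal symbol is nonnegative, and positive at $(x,\pm\nabla\rho(x))$. As a map from distributions in $W^{-m,2}$ supported in $\oO$ to $W^{m,2}_{\rm loc}(\Om_1)$, it depends continuously on the family $\rho_\tau$ in the $C^\infty$ topology.
\end{lem}

\begin{proof}
The $\lambda$-integral is a function of $\rho_\tau(x)-\rho_\tau(x')$ which is smooth away from zero. For $x\ne x'$, the embedding property says that zero is a regular value of $\tau\mapsto\rho_\tau(x)-\rho_\tau(x')$. Using this function as a coordinate shows that the kernel is smooth off the diagonal.

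Near the diagonal write $\rho_\tau(x)-\rho_\tau(x')=(x-x')\cdot\zeta(x,x',\tau)$, where $\zeta(x,x,\tau)=\nabla\rho_\tau(x)\ne0$. Bounded $\lambda$ contribute a smooth kernel. By \eqref{submersion}, the map $(\lambda,\tau)\mapsto\xi=\lambda\zeta$ is a submersion for $\lambda\ne0$. It is homogeneous in $\lambda$, and $|\xi|$ is comparable to $|\lambda|$. It therefore pushes the measure $\chi(\tau)|\lambda|^{r}\,d\lambda\,d\tau$ forward to a smooth nonnegative density on $\R^n\setminus0$, homogeneous of degree $r+1-n$. The density is positive on the image of $\{\chi>0\}$.

Expanding $\jl^{n-1-2m}$ in powers of $|\lambda|$, we find that the kernel is
\[
\int e^{i(x-x')\cdot\xi}a(x,x',\xi)\,d\xi
\]
modulo a smooth function, with $a$ a classical symbol of order $-2m$ and the stated leading term. Each step is continuous in $\rho_\tau$, and the norms in question involve only finitely many seminorms.
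\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{main_est}. If it fails, there are $H_j\in\mathcal K$, $\tilde H_j\in\tilde{\mathcal K}$ and $T_j$ such that $h_j=\tilde H_j-H_j$ satisfies
\begin{equation}\label{contra}
\delta_{T_j}(H_j,\tilde H_j)+T_j^{-1}<j^{-1}\norm{h_j}_{-m}.
\end{equation}
We may assume that $H_j\to H\in\mathcal K$ and $\tilde H_j\to\tilde H\in\tilde{\mathcal K}$. Then $T_j\to\infty$, and Lemma \ref{L1} gives $\Lambda_H=\Lambda_{\tilde H}$. By Proposition \ref{unique}, $H=\tilde H$. Thus $h_j\to0$ in $C^\infty(\oO)$.

Since $H$ is simple, a finite sum $B$ of operators \eqref{kernel} has positive principal symbol over a neighborhood of $\oO$, which we again call $\Om_1$. Lemma \ref{family} provides corresponding families $\rho^j_\tau$ for $H_j$. The resulting operators $B_j$ converge to $B$ in the sense of Lemma \ref{pdo}.

Fix $0<\gamma<\min(1,m-n/2)$. By \eqref{contra}, $T_j^{-1}\le C\norm{h_j}_{L^\infty}$. Lemma \ref{energy} and the trivial bound $C\norm{h_j}_{L^\infty}$ for the integral give
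\begin{align*}
\Big|\int_\Om h_je^{i\lambda\rho^j_\tau}\,dx\Big|&\le C\delta_{T_j}(H_j,\tilde H_j)+C\min\big(\jl\norm{h_j}_{L^\infty}^2,\norm{h_j}_{L^\infty}\big)\\
&\le C\delta_{T_j}(H_j,\tilde H_j)+C\jl^\gamma\norm{h_j}_{L^\infty}^{1+\gamma}.
\end{align*}
By \eqref{contra}, and \eqref{interp} with $\theta(1+\gamma)>1$, the right hand side is $o(\norm{h_j}_{-m})\jl^\gamma$, uniformly in $\lambda$ and $\tau$.

Put $\hat h_j=h_j/\norm{h_j}_{-m}$. The quantity $\langle B_j\hat h_j,\hat h_j\rangle$ is a finite sum of terms
\[
\iint\Big|\int_\Om\hat h_je^{i\lambda\rho_\tau^j}\,dx\Big|^2\chi(\tau)\jl^{n-1-2m}\,d\lambda\,d\tau.
\]
It tends to zero, because $n-1-2m+2\gamma<-1$. Hence also $\langle B\hat h_j,\hat h_j\rangle\to0$.

Along a subsequence, $\hat h_j$ converges weakly in $W^{-m,2}$ and strongly in $W^{-m-1,2}$ to a distribution $\hat h$ supported in $\oO$. G\aa rding's inequality
\[
1=\norm{\hat h_j}_{-m}^2\le C\langle B\hat h_j,\hat h_j\rangle+C\norm{\hat h_j}_{-m-1}^2
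\]
shows that $\hat h\ne0$. The Cauchy--Schwarz inequality for the nonnegative form of $B$ shows that $B\hat h=0$ in $\Om_1$. By ellipticity, $\hat h\in C^\infty(\R^n)$.

Finally, let $u,v$ be as in \eqref{orth}. Apply \eqref{green} to the solutions for $H_j$ and $\tilde H_j$ with boundary value $u|_{\p\Om}$, and to the function $v_j$ solving the equation of Lemma \ref{L1} with boundary value $v|_{\p\Om}$. Both solutions converge to $u$ in $C^\infty(\oO)$, so $v_j\to v$ in $C^\infty(\oO)$. For large $j$, \eqref{contra} gives
\[
\Big|\int_\Om\hat h_jv_j\,dx\Big|\le j^{-1}\norm v_{L^\infty}.
\]
In the limit, $\hat h$ satisfies \eqref{orth}. Proposition \ref{linear} gives $\hat h=0$, a contradiction.
\end{proof}

\section{Proving instability}\label{sec_sharp}

Parts (a) and (b) of Theorem \ref{sharp} rest on one fact: where all solutions are uniformly bounded, the measurements barely depend on the phase of an oscillating source.

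\begin{lem}\label{phase}
Let $H$ satisfy \eqref{adm}. Suppose that on some ball in $\Om$ the solutions have uniformly bounded oscillation, for all boundary values of amplitude at most $T$ and all admissible sources $C^1$-close to $H$. Then H\"older stability fails at $H$ for the amplitude $T$.
\end{lem}

\begin{proof}
Let $B$ be a smaller concentric ball. Choose $\chi,\zeta,\zeta_1\in C_c^\infty(B)$ with $\chi\ne0$, such that $\zeta=1$ near $\supp\chi$ and $\zeta_1=1$ near $\supp\zeta$. For large $\lambda$ and $0<a\le\lambda^{-4}$, the sources
\[
H_\vartheta=H+a\chi\cos(\lambda x_1+\vartheta)
\]
satisfy \eqref{adm}. The constants below are independent of $\lambda$, $a$ and the boundary value.

Let $u$ be a solution for $H_0$ with boundary value of amplitude at most $T$. By the interior gradient estimate \cite[Theorem 16.5]{GT} and Schauder theory, $u$ is bounded in $C^{2,\alpha}(\overline B)$ modulo constants. The implicit function theorem gives nearby solutions $u^\vartheta$ in $B$ for the sources $H_\vartheta$, equal to $u$ on $\p B$. They are smooth and $2\pi$-periodic in $\vartheta$, and $u^0=u$.

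Let $\Theta_t$ be the flow of $\zeta\p_1$ and put $w_t=u^{\vartheta-\lambda t}\circ\Theta_t$. For small $t$ the flow is a translation near $\supp\chi$. Hence $w_t$ solves the pullback of \eqref{PMC} by $\Theta_t$ with right hand side
\[
H\circ\Theta_t+a(\chi\circ\Theta_t)\cos(\lambda x_1+\vartheta),
\]
and its boundary value does not depend on $t$. All $t$-derivatives of this right hand side are uniformly bounded in $C^\alpha$. Differentiating the equation and using Schauder estimates inductively, we get
\[
\norm{\p_t^kw_t|_{t=0}}_{C^{2,\alpha}(\overline B)}\le C_k.
\]
Outside $\supp\zeta$ this derivative is $(-\lambda)^k\p_\vartheta^ku^\vartheta$. By periodicity, $u^\pi-u=O(\lambda^{-k})$ in $C^2$ there, for every $k$.

The function $\hat u=u+\zeta_1(u^\pi-u)$ has the Cauchy data of $u$ and satisfies $\M\hat u=H_\pi+O(\lambda^{-k})$. By Lemma \ref{L1},
\[
\delta_T(H_0,H_\pi)\le C_k\lambda^{-k}.
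\]
On the other hand, $\norm{H_0-H_\pi}_{-m}\ge c_ma\lambda^{-m}$. For $j\ge4$, take $a=\lambda_j^{-j}$, with $\lambda_j\ge j$ so large that $\delta_T(H_0,H_\pi)\le\lambda_j^{-j^2}$. This gives the sequences $H_j^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
By the comparison principle $|u_f-u_0|\le T$, and $u_0$ depends continuously on the source. So Lemma \ref{phase} applies.
\end{proof}

For part (b) we need a bound that is independent of the boundary value.

\begin{lem}\label{shadow}
There are $\eta_n,C_n>0$ with the following property. If $\M u=H$ in $\overline{B_1}$, $|H|\le n+1$ and $\norm{H-n}_{L^1(B_1)}\le\eta_n$, then $\operatorname{osc}_{B_{1/4}}u\le C_n$.
\end{lem}

\begin{proof}
After adding a constant, $u(\overline{B_{1/4}})=[0,L]$. Put $w=\min(\max(u,0),L)$ and integrate $\nabla\cdot(F(\nabla u)-x)=H-n$ against $w$. Since $F(\nabla u)\cdot x\le1$ on $\p B_1$,
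\[
\int_{B_1}\nabla w\cdot(F(\nabla u)-x)\,dx\le\eta_nL.
\]
As $p\cdot F(p)\ge|p|-1$, this gives $\int_{B_1}(1-|x|)|\nabla w|\,dx\le|B_1|+\eta_nL$. So the area of the graph in $B_{1/2}\times(0,L)$ is at most $3|B_1|+2\eta_nL$.

This region contains at least $2L-1$ disjoint balls of radius $1/4$ centered on the graph. By the monotonicity formula for hypersurfaces of bounded mean curvature, each contains area at least $c_n>0$. Thus $c_n(2L-1)\le3|B_1|+2\eta_nL$, and we take $\eta_n=c_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
By translation and scaling we may assume that $\overline{B_1}\subset\Om$. Choose $H\in C_c^\infty(B_1)$ with $0\le H\le n$ and $\norm{H-n}_{L^1(B_1)}<\eta_n$. Then \eqref{adm} holds. Lemma \ref{shadow} applies to all nearby sources, so Lemma \ref{phase} applies with $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Consider solutions whose sources tend to $H$ in $C^\infty$. Since $n+1\le7$, (R1)--(R3) show that their graphs, translated vertically in any way, subconverge smoothly in $\Om\times\R$. In particular, for each $k$ the graphs have uniformly bounded $C^k$ geometry over compact subsets of $\Om$, once the source is close enough to $H$.

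Let $|\xi|=1$, and suppose first that some limit has normal $(\pm\xi,0)$ at a point over $x$. The vertical component of its normal is a nonpositive Jacobi field that vanishes at this point. By the strong maximum principle it vanishes on the whole component through the point, which is therefore a cylinder $\Sigma\times\R$. A graph is stable, since it carries the positive Jacobi field $1/W$, where $W=(1+|\nabla u|^2)^{1/2}$. Hence the limit is stable, and $\Sigma$ is the required hypersurface.

Suppose now that there is no such limit. Then there is a ball $B\Subset\Om$ around $x$ over which the tangential gradient of the function $(x',z)\mapsto\xi\cdot x'$ on the graphs is bounded away from zero, for all sources near $H$. Let $h_\lambda(x')=\chi(x')\cos(\lambda\xi\cdot x')$ with $0\ne\chi\in C_c^\infty(B)$.

If $L_uv=0$ and $|v|\le1$, then $v/W$ is a Jacobi field on the graph $M$ of $u$. Harnack's inequality for $1/W$ and Schauder estimates bound its derivatives of order at most $k$ by $C_k/W$ over $B$. Integrating by parts $k$ times on $M$, we obtain
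\[
\Big|\int_\Om h_\lambda v\,dx\Big|=\Big|\int_Mh_\lambda\frac vW\,dA\Big|\le C_k\lambda^{-k}\int_M\frac{dA}W=C_k\lambda^{-k}|\Om|.
\]
By \eqref{green}, the left hand side is the absolute value of the derivative of $\int_{\p\Om}v\,\Lambda f\,dS$ with respect to the source, in the direction $h_\lambda$, where $f=u|_{\p\Om}$. Integrating along the segment of sources gives
\[
\delta_\infty(H,H+th_\lambda)\le C_kt\lambda^{-k}
\]
for $t>0$ small, depending on $\lambda$ and $k$. Since $\norm{th_\lambda}_{-m}\ge ct\lambda^{-m}$, taking $k>m$ and $\lambda$ large contradicts the assumed estimate.
\end{proof}

\end{document}
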